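\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\newcommand{\calC}{{\mathcal C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}

\title{A short proof that Thurston's spine has large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fortier Bourque's theorem that, for any $\eps>0$ and a suitable genus $g$, the closed hyperbolic surfaces filled by their systoles form a set of dimension at least $(5-\eps)g$. The argument uses surfaces tiled by copies of a single rhombus, and it yields Mathieu's stronger bound $(6-\eps)g$ at no extra cost.
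\end{abstract}

\maketitle

\section{Introduction}

The \emph{systoles} of a closed hyperbolic surface are its shortest closed geodesics, and they \emph{fill} if all their complementary regions are disks. The surfaces for which this happens form a subset $\X_g$ of the Teichm\"uller space $\T_g$, a manifold of dimension $6g-6$. Thurston \cite{Thurston} proposed $\X_g$ as an equivariant deformation retract of $\T_g$ (see \cite{Ji} for a discussion of his argument). Such a retract has dimension at least $4g-5$, the virtual cohomological dimension of the mapping class group \cite{Harer}. Fortier Bourque \cite{dimension} showed that $\X_g$ can be much larger than this: for each $\eps>0$, its dimension is at least $(5-\eps)g$ in some genus $g$.

We give a simpler proof of that theorem, in the following stronger form.

\begin{thm} \label{thm:main}
Given $\eps>0$, there is a genus $g\geq 2$ in which $\X_g$ contains a smooth submanifold of $\T_g$ of dimension at least $(6-\eps)g$.
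\end{thm}

The bound $(6-\eps)g$ was conjectured in \cite{sublinear} and first proved by Mathieu \cite{Mathieu}. He starts from surfaces built with Irmer using Coxeter groups \cite{IrmerMathieu}, and shows that the lengths of their systoles can be varied independently through an asymptotic analysis of degenerating pairs of pants. He has since found arithmetic surfaces filled by only $O(g/\log g)$ systoles \cite{MathieuFew}, relying again on \cite{Mathieu} to deform them. The papers \cite{IrmerMathieu,Mathieu,MathieuFew} give explicit rates in terms of $g$, which we do not attempt to match. What is new here is the proof.

The overall plan is that of \cite{dimension}: find a surface filled by few systoles, tilt the angles between them, and apply Wolpert's cosine formula and the implicit function theorem. We carry it out on surfaces glued from copies of one rhombus, indexed by a finite group. The candidate systoles then have equal lengths by symmetry, however the rhombus is tilted, so there are no lengths to balance. They are the shortest curves because of an area count and the normal form in a free product. Finally, we choose the group so that their intersection matrix has odd determinant. This parity argument takes the place of the explicit twist deformations of \cite{dimension} and of the asymptotic analysis of \cite{Mathieu}.

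\section{Surfaces from finite groups} \label{sec:gluing}

In this section, we attach a family of surfaces $X(t)$ to every odd integer $p\geq 3$. Fix such a $p$, and let $K>4$ be the area of a hyperbolic disk of radius $4p+3$ divided by the area of one of radius $1/2$.

Let $\Gamma=\langle a,b \mid a^p=b^p=1\rangle$. We use three classical facts. A non-empty alternating product of powers of $a$ and $b$ in which no exponent is divisible by $p$ is non-trivial in $\Gamma$ (the normal form theorem). A subgroup of $\Gamma$ that meets all conjugates of $\langle a\rangle$ and $\langle b\rangle$ trivially is free. For these two, see \cite[Chapter I]{Serre}. Lastly, any finite set of non-trivial elements in a free group is disjoint from some normal subgroup whose index is a power of $2$ \cite{Iwasawa}. As in \cite{sublinear}, residual finiteness serves to remove unwanted short loops.

\begin{lem} \label{lem:group}
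There is a finite quotient $G$ of $\Gamma$ in which $a$ and $b$ have order $p$ and such that
\begin{enumerate}[\upshape(i)]
\item every word of length at most $K$ in $a^{\pm1},b^{\pm1}$ that is trivial in $G$ is trivial in $\Gamma$;
\item some $2$-subgroup $H$ of $G$ acts transitively on both $G/\langle a\rangle$ and $G/\langle b\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be the kernel of the homomorphism $\Gamma\to\ZZ/p\ZZ$ that sends $a$ and $b$ to $1$. Then $F$ is free and $\Gamma=F\langle a\rangle=F\langle b\rangle$. Choose a normal subgroup of $F$ whose index is a power of $2$ and which contains no non-trivial element of $\Gamma$ of length at most $K$. The intersection $N$ of its $p$ conjugates by powers of $a$ has the same properties and is normal in $\Gamma$. Take $G=\Gamma/N$ and $H=F/N$. The orders of $a$ and $b$ are still $p$ because $N\subset F$.
\end{proof}

Let $m$ be the order of $aba^{-1}b^{-1}$ in $G$. The word $(aba^{-1}b^{-1})^m$ is non-trivial in $\Gamma$, so (i) gives
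\begin{equation} \label{eq:m}
4m>K, \quad\text{and in particular}\quad m\geq 2.
\end{equation}

For $|t|<\frac{\pi}{4m}$, take the hyperbolic right triangle with acute angles $\frac{\pi}{4m}+t$ and $\frac{\pi}{4m}-t$, and reflect it repeatedly in its legs. The four resulting triangles form a convex rhombus $Q(t)$ whose angles add up to $2\pi/m$. Name its sides right, top, left and bottom in counter-clockwise order. The \emph{red median} joins the midpoints of the left and right sides, and the \emph{blue median} joins the other two midpoints. The half-turn about the center of $Q(t)$ exchanges opposite sides. Hence each median passes through the center, and the counter-clockwise angle from the side to the median is the same at both of its ends. The reflection in a diagonal exchanges the two medians, so they have the same length.

We glue rhombi by the usual rule for regular square-tiled surfaces (see e.g.\ \cite{origami}). Take a copy $Q_x$ of $Q(t)$, called a \emph{tile}, for each $x\in G$. Glue the right side of $Q_x$ to the left side of $Q_{xa}$ and the top of $Q_x$ to the bottom of $Q_{xb}$, by isometries compatible with the orientations. Turning around the top right corner of $Q_x$, we visit
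\[
Q_x,\quad Q_{xa},\quad Q_{xab},\quad Q_{xaba^{-1}},\quad Q_{xaba^{-1}b^{-1}},\quad\ldots
\]
Thus every vertex is surrounded by $4m$ corners, $m$ of each of the four kinds, and the total angle there is $2\pi$. The result is a closed, connected, oriented hyperbolic surface $X(t)$. Let $g$ be its genus. Marked by its tiling, $X(t)$ is a point of $\T_g$ that depends continuously on $t$.

Since the angles at their ends match, the medians line up into simple closed geodesics. There is one \emph{red curve} for each coset $x\langle a\rangle$ and one \emph{blue curve} for each coset $x\langle b\rangle$, and it runs through the $p$ tiles indexed by that coset. Let $\calC$ be the set of all these curves.

\begin{lem} \label{lem:count}
The curves in $\calC$ fill $X(t)$ and all have the same length. Moreover, $|\calC|\leq 8g/p$ and $g\geq p/4$.
\end{lem}
\begin{proof}
Each curve consists of $p$ medians. The medians cut each tile into four quarters, and these assemble into one disk around each vertex. The tiling has $|G|$ faces, $2|G|$ edges and $|G|/m$ vertices, so that $2g-2=(1-1/m)|G|\geq |G|/2$. Hence $p\leq |G|\leq 4g$, while $|\calC|=2|G|/p$.
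\end{proof}

\section{Systoles}

We now find the systoles of $X=X(0)$. As in the examples of Schmutz Schaller \cite{Schmutz}, they will cut the surface into regular right-angled polygons.

The tile $Q(0)$ is a regular quadrilateral, so its medians are orthogonal to its sides. If $d$ is their length, then any other arc between opposite sides is longer than $d$, and the inscribed disk has radius $d/2$. The medians and diagonals cut $Q(0)$ into right triangles with acute angles $\frac{\pi}{4}$ and $\frac{\pi}{4m}$, which gives $\cosh(d/2)=\sqrt2\cos\frac{\pi}{4m}$ \cite[Theorem 2.2.2]{Buser}. As $m\geq 2$, it follows that
\[
1<d<2.
\]

\begin{lem} \label{lem:crossings}
A closed geodesic $\gamma$ of length at most $pd$ in $X$ avoids the vertices of the tiling and crosses its edges at most $K$ times.
\end{lem}
\begin{proof}
Lift the tiling to the hyperbolic plane. Adjacent tiles are mirror images of each other, so their common side lies on the bisector of their centers. Hence, if $c$ is a center nearest to a point $z$, then $z$ lies in the tile centered at $c$. In other words, the tiles are the Voronoi cells of their centers.

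Since $\calC$ fills, $\gamma$ meets a median. Starting there, lift one period of $\gamma$ to a segment $\sigma$. Then all of $\sigma$ is within distance $d/2+pd<2p+1$ of some center $o$. If a tile contains a point $z$ of $\sigma$, then its center is at least as close to $z$ as $o$ is, and is therefore within $4p+2$ of $o$. The disks of radius $1/2$ about such centers are disjoint and lie in the disk of radius $4p+3$ about $o$. Comparing areas, we see that $\sigma$ meets at most $K$ tiles.

By \eqref{eq:m}, $\sigma$ contains no vertex, so $\gamma$ is transverse to the edges. Tiles are convex, so each crossing takes $\sigma$ into a tile it has not visited before.
\end{proof}

The next proof is an algebraic version of the argument with two backtracks in \cite{sublinear,dimension}.

\begin{prop} \label{prop:systoles}
The set of systoles of $X$ is $\calC$.
\end{prop}
\begin{proof}
The curves in $\calC$ have length $pd$. Let $\gamma$ be any closed geodesic of length at most $pd$. Follow it once around, writing $a$, $b$, $a^{-1}$ or $b^{-1}$ each time it leaves a tile through the right, top, left or bottom side respectively. This produces a non-empty cyclic word $w$. It is cyclically reduced, as a geodesic cannot enter and leave a tile through the same side. It is trivial in $G$ because $\gamma$ closes up, hence trivial in $\Gamma$ by Lemmas \ref{lem:crossings} and \ref{lem:group}(i). Between two consecutive equal letters of $w$, the geodesic joins opposite sides of a tile and so travels a distance at least $d$.

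Suppose that $w$ involves both generators, and write it as a cyclically alternating product of non-zero powers of $a$ and $b$. At least two of the exponents are divisible by $p$. Otherwise, after rotating the exceptional power (if any) to the end of $w$ and erasing it, we would contradict the normal form theorem. Each of these two powers contains at least $p-1$ pairs of consecutive equal letters. Thus $\gamma$ has length at least $2(p-1)d>pd$, which is absurd.

Therefore $w$ is $a^j$ or $b^j$, where $j$ is a non-zero multiple of $p$, and $\gamma$ consists of $|j|\geq p$ arcs between opposite sides of tiles. Since its length is at most $pd$, there are exactly $p$ arcs and each is a median. That is, $\gamma\in\calC$.
\end{proof}

\section{Deformations with the same systoles}

It remains to show that the lengths of the curves in $\calC$ can be varied independently. Let $A$ be the square matrix, with rows indexed by the red curves and columns by the blue curves, whose entries count intersection points. Curves cross only at the centers of tiles, so the entry of $A$ for the cosets $x\langle a\rangle$ and $y\langle b\rangle$ is $|x\langle a\rangle\cap y\langle b\rangle|$.

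\begin{lem} \label{lem:odd}
The determinant of $A$ is odd.
\end{lem}
\begin{proof}
Let $V$ be the kernel of $A$ over $\ZZ/2\ZZ$, and suppose that $V\neq 0$, so that $|V|$ is even. The $2$-group $H$ from \lemref{lem:group}(ii) permutes the cosets and preserves the sizes of their intersections, so it acts on $V$. It fixes $0$ and its non-trivial orbits have even size, so it also fixes a non-zero vector in $V$. By transitivity, this vector is $(1,\ldots,1)$. But $(1,\ldots,1)$ is not in $V$, because each row of $A$ adds up to the odd number $p$.
\end{proof}

Write $\ell_\alpha(Z)$ for the length of the geodesic homotopic to $\alpha$ on $Z\in\T_g$, and $\tau_\beta$ for the infinitesimal left twist about $\beta$. For simple closed geodesics $\alpha$ and $\beta$, Wolpert's cosine formula \cite{WolpertTwist} says that $d\ell_\alpha(\tau_\beta)$ is the sum, over their transverse intersection points, of the cosine of the counter-clockwise angle from $\alpha$ to $\beta$. These cosines vanish for the curves in $\calC$ on $X$, which is why we move to $X(t)$. Tilting the angles in this way is an idea of Sanki \cite{Sanki}, also used in \cite{Mathieu}.

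\begin{prop} \label{prop:submersion}
The map $L=(\ell_\alpha)_{\alpha\in\calC}:\T_g\to\RR^\calC$ is a submersion at $X(t)$ whenever $t\neq 0$.
\end{prop}
\begin{proof}
In the right triangle that defines $Q(t)$, the segment from the right angle to the midpoint of the hypotenuse splits that angle into two parts $\psi$ and $\frac\pi2-\psi$. The law of sines in the two smaller triangles gives
\[
\frac{\sin\psi}{\sin\left(\frac{\pi}{4m}+t\right)}=\frac{\cos\psi}{\sin\left(\frac{\pi}{4m}-t\right)},
\]
so $\psi\neq\pi/4$. The counter-clockwise angle $\theta$ from the red median to the blue one is $2\psi$ or $\pi-2\psi$, hence $\cos\theta\neq0$. This angle is the same in every tile, and distinct curves of the same color are disjoint. Listing the red curves first, the cosine formula gives
\[
\big(d\ell_\alpha(\tau_\beta)\big)_{\alpha,\beta\in\calC}=\cos\theta\begin{pmatrix}0&A\\-A^{\mathsf T}&0\end{pmatrix}.
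\]
This matrix is invertible by \lemref{lem:odd}, so the differential of $L$ is onto.
\end{proof}

\begin{proof}[Proof of \thmref{thm:main}]
Apply the construction with an odd $p\geq\max(3,32/\eps)$. The length spectrum of $X$ is discrete, and moving a Teichm\"uller distance $r$ changes the length of every closed geodesic by a factor of at most $e^{2r}$ \cite[Lemma 3.1]{WolpertSpectra}. By \propref{prop:systoles}, there is thus an open neighborhood $U$ of $X$ in $\T_g$ in which the curves in $\calC$ are shorter than all other closed geodesics.

Pick $t\neq0$ such that $Y=X(t)$ lies in $U$. By \propref{prop:submersion} and the implicit function theorem, a neighborhood $W$ of $Y$ in $U\cap L^{-1}(L(Y))$ is a smooth submanifold of $\T_g$ of codimension $|\calC|$. The curves in $\calC$ have equal lengths on $Y$, hence on every surface in $W$, where they are therefore the systoles. They still fill, since for closed geodesics this depends only on their homotopy classes. So $W\subset\X_g$, and \lemref{lem:count} gives
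\[
\dim W=6g-6-|\calC|\geq 6g-\frac{24g}{p}-\frac{8g}{p}\geq(6-\eps)g. \qedhere
\]
\end{proof}

\begin{thebibliography}{MYZ12}

\bibitem[Bus92]{Buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics, vol.~106, Birkh\"auser, 1992.

\bibitem[FB20]{sublinear}
M.~Fortier~Bourque, \emph{Hyperbolic surfaces with sublinearly many systoles that fill}, Comment. Math. Helv. \textbf{95} (2020), 515--534.

\bibitem[FB22]{dimension}
M.~Fortier~Bourque, \emph{The dimension of Thurston's spine}, arXiv:2211.08923.

\bibitem[Har86]{Harer}
J.~L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

\bibitem[IM23]{IrmerMathieu}
I.~Irmer and O.~Mathieu, \emph{Small systole sets and Coxeter groups}, arXiv:2310.15531.

\bibitem[Iwa43]{Iwasawa}
K.~Iwasawa, \emph{Einige S\"atze \"uber freie Gruppen}, Proc. Imp. Acad. Tokyo \textbf{19} (1943), 272--274.

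\bibitem[Ji14]{Ji}
L.~Ji, \emph{Well-rounded equivariant deformation retracts of Teichm\"uller spaces}, Enseign. Math. \textbf{60} (2014), 109--129.

\bibitem[Mat23]{Mathieu}
O.~Mathieu, \emph{Estimating the dimension of the Thurston spine}, arXiv:2310.15618.

\bibitem[Mat26]{MathieuFew}
O.~Mathieu, \emph{Filling surfaces with very few systoles}, arXiv:2606.28954.

\bibitem[MYZ12]{origami}
C.~Matheus, J.-C. Yoccoz, and D.~Zmiaikou, \emph{Homology of origamis with symmetries}, arXiv:1207.2423.

\bibitem[San18]{Sanki}
B.~Sanki, \emph{Systolic fillings of surfaces}, Bull. Aust. Math. Soc. \textbf{98} (2018), 502--511.

\bibitem[SS99]{Schmutz}
P.~Schmutz~Schaller, \emph{Systoles and topological Morse functions for Riemann surfaces}, J. Differential Geom. \textbf{52} (1999), 407--452.

\bibitem[Ser80]{Serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Thu85]{Thurston}
W.~P. Thurston, \emph{A spine for Teichm\"uller space}, preprint, 1985.

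\bibitem[Wol79]{WolpertSpectra}
S.~Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. (2) \textbf{109} (1979), 323--351.

\bibitem[Wol81]{WolpertTwist}
S.~Wolpert, \emph{An elementary formula for the Fenchel--Nielsen twist}, Comment. Math. Helv. \textbf{56} (1981), 132--135.

\end{thebibliography}

\end{document}
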